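\documentclass[onecolumn,floatfix,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Curved dromions, closed kinks and vortices of the (2+1) dimensional KMN equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known curved solitons of the Kundu-Mukherjee-Naskar (KMN) equation contain one arbitrary function of $x-at$. Here all bounded curved solutions of finite energy are found, in terms of three arbitrary functions. They include dromions, that is, lumps decaying exponentially in every direction, whose existence was left open by Kundu and Mukherjee. A stripe background carries a dromion of velocity $a$ exactly when $a$ is a gap eigenvalue of a Dirac operator, and the zero background carries none. For every $N$ we construct exact solutions with $N$ receding dromions, each with its own velocity and its own arbitrary shape function, and we find the sharp restriction on the velocities. We also obtain kinks that bend into closed curves and vortex solutions of any integer topological charge.
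\end{abstract}

\maketitle

\section{Introduction}

Most exact solitons in two space dimensions are either line solitons, which do not decay along their crest, or lumps, which decay only algebraically. Exponentially localized solitons, called dromions, are much rarer. They were discovered in the Davey-Stewartson I system, where they are driven by the boundary values of an auxiliary field \cite{BLMP,FS}.

The Kundu-Mukherjee-Naskar (KMN) equation
\begin{equation}
iu_t+u_{xy}+2iu\,(uu_x^*-u^*u_x)=0 \label{KMN}
\end{equation}
has no auxiliary field. It was derived for oceanic rogue waves \cite{KMN} and for ion acoustic waves in a magnetized plasma \cite{MJK}. Its rational solutions \cite{QZH,Wen} and its line and periodic waves \cite{Kud,Singh,Ren} have been studied extensively. Kundu and Mukherjee \cite{KM} reported that they could not find dromions of (\ref{KMN}), and posed their construction as an open problem.

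Mukherjee \cite{M20} observed that solitons of (\ref{KMN}) can be curved by an arbitrary function of $X=x-at$; see \cite{MK} for (1+1) dimensional counterparts. He obtained a curved black soliton and the curved lump
\begin{equation}
u=e^{i(4+a)y}\Big[-1+\frac{1-4iy}{c+4y^2+\alpha f(X)^2}\Big]. \label{old}
\end{equation}
He later added curved grey solitons and a two-component version \cite{M21}. These solutions have one free function and one velocity. The lump (\ref{old}) approaches its background only like $1/|y|$, and the centre line of each kink is a graph over the $x$ axis.

In this letter we remove these restrictions. Section II gives the general bounded curved solution of finite energy. Section III solves the dromion problem of \cite{KM} and combines dromions of different velocities. Section IV treats closed kinks and vortices. We use only Eq.~(\ref{KMN}) itself. In particular, we do not impose the additional constraint that accompanies the Lax pair of \cite{KM}. All functions are assumed smooth.

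\section{Galilean co-variance and the general curved solution}

Write $[f,g]=\mathrm{Im}(f^*g)$, so that the nonlinear term of (\ref{KMN}) is $4[u,u_x]u$. Differentiating (\ref{KMN}) in $x$ gives the conservation law
\[
\partial_t|u_x|^2+\partial_x\big([u_x,u_{xy}]-4[u,u_x]^2\big)+\partial_y[u_x,u_{xx}]=0,
\]
and we call $\iint|u_x|^2\,dx\,dy$ the energy.

The Galilean transformation $u=e^{iay}U(X,y,t)$, $X=x-at$, preserves (\ref{KMN}) \cite{M20}. If $U(X,y,t)$ and $U(2X,y,t)$ are both solutions, comparison of the two equations gives $U_t=0$, and therefore
\begin{equation}
U_{Xy}+4[U,U_X]\,U=0. \label{stat}
\end{equation}
Conversely, (\ref{stat}) is preserved by every substitution $X\to A(X)$. The solutions that can be bent in this way are thus exactly those of (\ref{stat}). We call them \emph{curved solutions}.

For fixed $X$, the function $\psi=U_X$ obeys the real-linear ordinary differential equation
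\begin{equation}
\psi'=-4[U,\psi]\,U, \label{lin}
\end{equation}
where the prime denotes $d/dy$. So $\psi$ vanishes either for all $y$ or for none. In the second case put $\psi=re^{i\theta}$ and $U=e^{i\theta}(s+id)$, with $r>0$ and $s,d$ real. Then (\ref{lin}) becomes
\begin{equation}
r'=4sd\,r,\qquad \theta'=4d^2, \label{polar}
\end{equation}
and in particular
\begin{equation}
|r'|\le 2|U|^2r,\qquad 0\le\theta'\le4|U|^2. \label{bounds}
\end{equation}

\begin{theorem}\label{T1}
(a) Let $s(y),d(y)$ be arbitrary real functions, and find $r>0$ and $\theta$ from (\ref{polar}) by quadrature. Put $U_0=e^{i\theta}(s+id)$ and $\psi=re^{i\theta}$. Equivalently, take any $U_0(y)$ and any nonzero solution $\psi$ of (\ref{lin}) with $U=U_0$. Then
\begin{equation}
U(X,y)=U_0(y)+\frac{h(X)\,\psi(y)}{1+h(X)M(y)},\qquad M(y)=2\int_0^y[U_0,\psi]\,dy, \label{gen}
\end{equation}
solves (\ref{stat}) for every real function $h$ with $1+hM>0$.

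(b) Conversely, let $U$ be a bounded solution of (\ref{stat}) with finite energy in every strip $|X|\le L$. Let $\Omega=\{X:U_X(X,0)\ne0\}$. Then $U_X=0$ for $X\notin\Omega$, and $U$ has the form (\ref{gen}) over each component interval of $\Omega$. If $U$ is real analytic in $X$, a single formula (\ref{gen}) holds in the whole plane.
\end{theorem}

\begin{proof}
For a function of the form
\begin{equation}
U=e^{i\theta(y)}\big(\sigma(X,y)+id(y)\big) \label{ans}
\end{equation}
with $\theta,\sigma,d$ real, we have $[U,U_X]=-d\sigma_X$, and so
\begin{equation}
e^{-i\theta}\big(U_{Xy}+4[U,U_X]U\big)=(\sigma_y-2d\sigma^2)_X+i(\theta'-4d^2)\sigma_X. \label{split}
\end{equation}

(a) The function (\ref{gen}) has the form (\ref{ans}) with $\sigma=s+\rho$ and $\rho=hr/(1+hM)$. Since $M'=-2dr$,
\begin{equation}
\rho_y=4sd\,\rho+2d\rho^2. \label{bern}
\end{equation}
Hence $\sigma_y-2d\sigma^2=s'-2ds^2$ does not depend on $X$, and (\ref{split}) vanishes.

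(b) The claim for $X\notin\Omega$ follows from (\ref{lin}). Put $J=[U,U_X]$ and $W=[U_X,U_{XX}]$. Since $J_X=[U,U_{XX}]$, Eq.~(\ref{stat}) gives
\[
W_y=[-4JU,U_{XX}]+[U_X,-4J_XU-4JU_X]=-4JJ_X+4J_XJ=0.
\]
We show that $W\equiv0$. Otherwise $|W|\ge w_0>0$ on a closed interval $I$ of length $\ell>0$. On $I\times\mathbb R$ we can write $U_X=re^{i\theta}$, and $\theta_X=W/r^2$ has a fixed sign. By (\ref{bounds}), the change of $\theta$ across $I$ is at most $C(1+|y|)$ in modulus. Therefore $w_0\int_Ir^{-2}dX\le C(1+|y|)$, and the Cauchy-Schwarz inequality gives
\[
\int_I|U_X|^2dX\ \ge\ \frac{\ell^2}{\int_Ir^{-2}dX}\ \ge\ \frac{w_0\ell^2}{C(1+|y|)}.
\]
The right side is not integrable in $y$, which contradicts the finiteness of the energy.

Thus $\theta_X=0$ over a component of $\Omega$. There $e^{-i\theta}U_X$ is real and positive, so $U$ has the form (\ref{ans}) with $\sigma_X>0$. By (\ref{split}), $\theta'=4d^2$ and $\sigma_y-2d\sigma^2$ is independent of $X$. Fix $X_0$ in the component and put
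\[
U_0=U(X_0,\cdot),\qquad s=\sigma(X_0,\cdot),\qquad \psi=U_X(X_0,\cdot)/|U_X(X_0,0)|.
\]
Then $\rho=\sigma-s$ solves (\ref{bern}). With $h(X)=\rho(X,0)$, uniqueness for (\ref{bern}) gives $\rho=h|\psi|/(1+hM)$ for as long as the denominator stays positive. The denominator cannot reach zero, because $\rho$ is finite. This proves (\ref{gen}).

If $U$ is analytic in $X$, the identity $\mathrm{Im}(e^{-i\theta}U)=d(y)$ extends from one component to all $X$, and the same argument applies everywhere. If $\Omega$ is empty, take $h=0$.
\end{proof}

The lump (\ref{old}) is the special case $U_0=-e^{4iy}$, $\psi=(1-4iy)e^{4iy}$, $M=4y^2$, $h=1/(c+\alpha f^2)$. The form (\ref{ans}) is the ansatz of Akhmediev, Eleonskii and Kulagin for the nonlinear Schr\"odinger equation \cite{AEK}. Here it is forced by boundedness and finite energy, and it leaves two functions of $y$ free.

\section{Curved dromions}

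Every function $u_0(y)$ solves (\ref{KMN}). A \emph{dromion of velocity $a$} on the background $u_0$ is a solution $u=\Phi(x-at,y)$ with $\Phi\not\equiv u_0$ and
\begin{equation}
|\Phi-u_0|+|\nabla(\Phi-u_0)|\le Ce^{-\varepsilon(|X|+|y|)} \label{loc}
\end{equation}
for some $C,\varepsilon>0$.

\subsection{A dromion on a wave of constant intensity}

Let $\chi(y)=\arctan(\tanh y)$, so that $\chi'=\cos2\chi=\mathrm{sech}\,2y$. Choose $s=\cos\chi$ and $d=-\sin\chi$. Then (\ref{polar}) is solved by $r=\cos2\chi$ and $\theta=2y-2\chi$, and $M=2(1-\cos\chi)$. Theorem \ref{T1} gives the exact solution
\begin{equation}
u=e^{i(a+2)y-2i\chi}\left[e^{-i\chi}+\frac{h(x-at)\,\mathrm{sech}\,2y}{1+2h(x-at)(1-\cos\chi)}\right]. \label{drom}
\end{equation}
Since $|\chi|<\pi/4$, the denominator exceeds $\sqrt2-1$ for every function $h\ge-1$. The background $e^{i(a+2)y-3i\chi}$ has modulus one everywhere, while on the axis
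\[
|u(x,0,t)|=1+h(x-at).
\]
If $h\not\equiv0$ and its derivative decay exponentially, (\ref{drom}) is a dromion. Its velocity, its height and its profile along the axis are arbitrary, and the profile may be Gaussian or compactly supported. By (\ref{bounds}), the transverse decay $e^{-2|y|}$ of $u_x$ is the fastest exponential rate possible on a background of unit modulus.

\subsection{Backgrounds and velocities}

We call $u_0$ a \emph{stripe} of amplitude $P>0$ and wave number $\beta$ if $u_0(y)e^{-i\beta y}\to Pe^{i\gamma_\pm}$ as $y\to\pm\infty$, with $\gamma_\pm$ real. Unless the stripe is a plane wave, rigid motion on it must be along $x$. Indeed, if $e^{i\omega t}\Phi(x-at,y-bt)$ tends to $u_0(y)$ as $x\to\infty$ for all $t$, then $u_0(y)=e^{i\omega t}u_0(y-bt)$, which forces $b=\omega=0$.

To a stripe we attach the real-linear Dirac operator
\begin{equation}
Hv=-iv'-2|u_0|^2v+2u_0^2\,v^*. \label{H}
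\end{equation}

\begin{theorem}\label{T2}
A stripe carries a dromion of velocity $a$ if and only if
\begin{equation}
\beta-4P^2<a<\beta \label{gap}
\end{equation}
and $Hv=av$ has a nonzero square integrable solution. In that case $v$ decays exponentially, and
\begin{equation}
u=u_0(y)+\frac{h(x-at)\,v(y)}{1+h(x-at)M(y)},\qquad M=2\int_0^y[u_0,v]\,dy, \label{one}
\end{equation}
is a dromion for every real $h\not\equiv0$ that decays exponentially together with its derivative and satisfies $\inf(1+hM)>0$.
\end{theorem}

\begin{proof}
With $u_0=e^{iay}U_0$ and $v=e^{iay}\psi$, the equation $Hv=av$ is (\ref{lin}) for $U=U_0$. Put $\nu=\beta-a$. We first study (\ref{lin}) for any uniformly bounded family of coefficients $U$ such that $Ue^{-i\nu y}\to Pe^{i\gamma_\pm}$ uniformly. Writing $\psi=e^{i(\nu y+\gamma_+)}(p+iq)$, we get
\begin{equation}
p'=(\nu-4P^2)q+o(|\psi|),\qquad q'=-\nu p+o(|\psi|)\qquad(y\to+\infty). \label{pq}
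\end{equation}

Suppose that (\ref{gap}) fails, so that $\nu(\nu-4P^2)\ge0$. For $\delta>0$ put $G=(|\nu|+\delta)p^2+(|\nu-4P^2|+\delta)q^2$. Then $G'=-8P^2\delta\,pq+o(G)$. The product of the two coefficients of $G$ is at least $4P^2\delta$, so $|G'|\le(2P\sqrt\delta+o(1))G$. Since $\delta$ is arbitrary, no nonzero solution decays exponentially.

Suppose that (\ref{gap}) holds. Then (\ref{pq}) gives $(pq)'\le-c|\psi|^2$ for $y\ge L$, with $c,L>0$ common to the family. If $\psi$ is square integrable, its tail $Z(y)=\int_y^\infty|\psi|^2$ satisfies
\[
cZ\le pq\le\tfrac12|\psi|^2=-\tfrac12Z'\qquad(y\ge L).
\]
Hence $Z(y)\le|\psi(L)|^2e^{-2c(y-L)}/(2c)$. By (\ref{bounds}), $|\psi(y)|^2\le CZ(y)$ and $|\psi|\le C|\psi(0)|$ on $[0,L]$. The same reasoning applies as $y\to-\infty$, so
\begin{equation}
|\psi(y)|\le C|\psi(0)|\,e^{-c|y|}, \label{unif}
\end{equation}
with constants common to the family.

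The conditions of the theorem are therefore sufficient. By (\ref{unif}) and (\ref{lin}), $v$ and $v'$ decay exponentially and $M,M'$ are bounded. So (\ref{one}), which is a solution by Theorem \ref{T1}(a), satisfies (\ref{loc}).

For necessity, let $\Phi$ be a dromion and $U=e^{-iay}\Phi$. By (\ref{loc}), the functions $U(X,\cdot)$ form a family of the above kind. The set $\Omega$ of Theorem \ref{T1} is not empty, since $\Phi\not\equiv u_0$. For $X\in\Omega$, the function $U_X(X,\cdot)$ is a nonzero exponentially decaying solution of (\ref{lin}), which proves (\ref{gap}).

Now choose $X_k\in\Omega$ tending to $\inf\Omega$. Then $U(X_k,\cdot)\to U_0$ locally uniformly. This follows from (\ref{loc}) if $\inf\Omega=-\infty$, and otherwise from the fact that $U=U_0$ to the left of $\Omega$. The functions $\psi_k=U_X(X_k,\cdot)/|U_X(X_k,0)|$ satisfy (\ref{unif}) with $|\psi_k(0)|=1$. Pass to a subsequence along which $\psi_k(0)$ converges. By continuous dependence in (\ref{lin}), $\psi_k$ tends to a nonzero solution with coefficient $U_0$. The limit still satisfies (\ref{unif}), so it is square integrable.
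\end{proof}

Bound states thus play a role here like the one they play for the boundary potentials in \cite{FS}, although the potential is now the wave itself. For a plane wave, (\ref{pq}) has no error terms and no nonzero solution that is square integrable on the whole line. This explains why bending the lump (\ref{old}) cannot produce a dromion.

\subsection{Several dromions with different velocities}

\begin{theorem}\label{T3}
Let $a_1<\dots<a_N$ and $P>0$. A stripe of amplitude $P$ that carries dromions of all these velocities exists if and only if $a_N-a_1<4P^2$. On such a stripe let $v_n,M_n$ be as in Theorem \ref{T2}. Let $h_n$ be arbitrary real functions with $\inf(1+h_nM_n)>0$, supported in disjoint compact intervals $I_1,\dots,I_N$ ordered from left to right. Then
\begin{equation}
u=u_0(y)+\sum_{n=1}^N\frac{h_n(x-a_nt)\,v_n(y)}{1+h_n(x-a_nt)M_n(y)} \label{multi}
\end{equation}
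is an exact solution of (\ref{KMN}) for all $t\ge0$.
\end{theorem}

\begin{proof}
The intervals $I_n+a_nt$ stay disjoint for $t\ge0$. Near any point at most one term of the sum is nonzero, so (\ref{multi}) is a solution. The condition $a_N-a_1<4P^2$ is necessary by (\ref{gap}).

To construct the stripe we use the reflectionless potentials of Zakharov and Shabat \cite{ZS}, and derive the properties that we need. Put $Q=2P^2$. Choose $\beta$ so that all $a_n$ satisfy (\ref{gap}) and none equals $\beta-Q$. Then
\[
a_n=\beta-Q+\lambda_n,\qquad\lambda_n=Q\cos\phi_n,\qquad0<\phi_n<\pi,\quad\phi_n\ne\pi/2.
\]
Let $\kappa_n=Q\sin\phi_n$ and $\Lambda=\mathrm{diag}(\lambda_n)$, and let $\Delta$ be a large constant. Define a column vector $z$ and a real matrix $\Gamma$ by
\[
z_n=e^{\kappa_n(y-n\Delta)-i\phi_n/2},\qquad
\Gamma_{mn}=\delta_{mn}+K_{mn}|z_m||z_n|,\qquad
K_{mn}=\frac1{2Q\sin\frac{\phi_m+\phi_n}2}.
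\]
The matrix $K$ is positive definite. Indeed, it is the real Gram matrix on $(-\infty,0)$ of the functions $e^{\kappa_ny-i\phi_n/2}$, which are linearly independent over $\mathbb R$.

Directly from the definitions,
\[
z'=i\Lambda z-iQz^*,\qquad\Gamma_{mn}'=\mathrm{Re}(z_mz_n^*),\qquad(\lambda_m-\lambda_n)\Gamma_{mn}=\mathrm{Im}(z_mz_n^*),
\]
where the asterisk is entrywise conjugation. The last two relations give $i\Lambda\Gamma-\Gamma'=i\Gamma\Lambda-z^*z^T$. For $w=\Gamma^{-1}z$ we obtain $\Gamma w'=z'-\Gamma'w=i\Gamma\Lambda w-(z^Tw+iQ)z^*$, that is,
\begin{equation}
-iw_n'+Vw_n^*=\lambda_nw_n,\qquad V=Q-iz^T\Gamma^{-1}z. \label{ZSeq}
\end{equation}
As $y\to-\infty$ we have $w_n\sim z_n$, so $w_n\not\equiv0$. With $D=\mathrm{diag}(|z_n|)$ we also have $w=D^{-1}(K+D^{-2})^{-1}D^{-1}z$, where $D^{-1}z$ is constant. So $w$ decays exponentially at both ends.

Next, $V/Q=\det(\Gamma-izz^T/Q)/\det\Gamma$. The matrix in the numerator has entries $\delta_{mn}+K_{mn}|z_m||z_n|e^{-i(\phi_m+\phi_n)}$. Expansion in principal minors gives
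\begin{equation}
V=Q\,\frac{\sum_Sm_S\prod_{n\in S}e^{-2i\phi_n}}{\sum_Sm_S},\qquad m_S=\det K_S\prod_{n\in S}|z_n|^2>0, \label{V}
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,N\}$. In particular $V$ tends exponentially to limits of modulus $Q$ as $y\to\pm\infty$.

We need $V$ to have no zero. Given $y$, let $n\Delta$ be the nearest of the points $\Delta,\dots,N\Delta$. Then $|z_m|\ge e^{\kappa_m\Delta/2}$ for $m<n$ and $|z_m|\le e^{-\kappa_m\Delta/2}$ for $m>n$. As $\Delta\to\infty$, the two sets $\{1,\dots,n-1\}$ and $\{1,\dots,n\}$ therefore carry all but $o(1)$ of the weight in (\ref{V}), uniformly in $y$. A convex combination of $1$ and $e^{-2i\phi_n}$ has modulus at least $|\cos\phi_n|>0$. So for large $\Delta$ the function $V$ has no zero, and it has a smooth square root. Put
\[
\Theta=(\beta-Q)y+\int_0^y|V|\,dy,\qquad u_0=\sqrt{V/2}\;e^{i\Theta},\qquad v_n=w_ne^{i\Theta}.
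\]
Then $u_0$ is a stripe of amplitude $P$ and wave number $\beta$, and (\ref{ZSeq}) becomes $Hv_n=a_nv_n$. Theorem \ref{T2} now applies to each $a_n$.
\end{proof}

\subsection{The zero background}

A nonzero background cannot be avoided, even if the dromion is allowed to oscillate and to move in any direction.

\begin{proposition}
Let $u=e^{i\omega t}\Phi(X,Y)$, with $X=x-at$ and $Y=y-bt$, solve (\ref{KMN}). If $|\Phi|+|\nabla\Phi|\le Ce^{-\varepsilon(|X|+|Y|)}$ for some $\varepsilon>0$, then $\Phi=0$.
\end{proposition}

\begin{proof}
The function $F=e^{-i(bX+aY)}\Phi$ satisfies $F_{XY}+(\mu+4J)F=0$, where $\mu=ab-\omega$ and $J=[\Phi,\Phi_X]$. Put $\tau=X\pm Y$ and $\zeta=X\mp Y$, with the upper signs if $\mu\ge0$ and the lower signs otherwise. Then $F_{\tau\tau}-F_{\zeta\zeta}+|\mu|F=\mp4JF$. For $0<\delta<\varepsilon$ let
\[
\mathcal E(\tau)=\int\big(|F_\tau|^2+|F_\zeta|^2+(|\mu|+\delta^2)|F|^2\big)\,d\zeta.
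\]
We find
\[
|\mathcal E_\tau|=\Big|2\int(\delta^2\mp4J)\,\mathrm{Re}(F^*F_\tau)\,d\zeta\Big|\le\Big(\delta+\frac4\delta\sup_\zeta|J|\Big)\mathcal E.
\]
Since $\sup_\zeta|J|$ is integrable in $\tau$, either $\mathcal E\equiv0$ or $\mathcal E\ge ce^{-\delta|\tau|}$ with $c>0$. The hypothesis gives $\mathcal E\le Ce^{-\varepsilon|\tau|}$, so $\mathcal E\equiv0$.
\end{proof}

\section{Curved topological solitons}

Let $A(X)$ and $B(y)$ be arbitrary real functions and let $R>0$. In (\ref{ans}) choose $\sigma=R\tanh(A+B)$ and $d=-B'/(2R)$. Then $\sigma_y-2d\sigma^2=RB'$ does not depend on $X$. By (\ref{split}),
\begin{equation}
u=\Big[R\tanh\big(A(x-at)+B(y)\big)-\frac{iB'(y)}{2R}\Big]\exp\Big(iay+\frac i{R^2}\int_0^yB'^2\,dy\Big) \label{kink}
\end{equation}
is an exact solution of (\ref{KMN}). It is always regular, and it is bounded when $B'$ is bounded. For linear $B$ it is the curved grey soliton of \cite{M21}. The black soliton of \cite{M20} is a different solution: its derivative $u_x$ does not decay in $y$, so it lies outside Theorem \ref{T1}(b).

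The solution (\ref{kink}) leads to three new types of structure.

\begin{enumerate}
\item \emph{Closed kinks.} The centre line of the kink is $A(X)+B(y)=0$, and it need not be a graph. For $A=\ln\cosh X-c$ and $B=\ln\cosh y$, with $c>0$, it is the closed curve $\cosh X\cosh y=e^c$. Since $1-\tanh(A+B)=O(e^{-2|X|-2|y|})$, with the same bound for its gradient, this ring is also a dromion. It travels without shrinking or expanding.

\item \emph{Independently bent kinks.} Take $0<\phi_1<\dots<\phi_N<\pi/2$, and put $k_n=P^2\sin2\phi_n$ and $a_n=\beta-4P^2\cos^2\phi_n$. Let the intervals $I_n$ be as in Theorem \ref{T3}. Let $g_n$ be any function with values in $[-1,1]$ that equals $-1$ to the left of $I_n$ and $1$ to its right. Then
\begin{equation}
u=Pe^{i\beta y}\prod_{n=1}^N(\cos\phi_n+iT_n\sin\phi_n),\qquad
T_n=\frac{g_n(x-a_nt)+\tanh k_ny}{1+g_n(x-a_nt)\tanh k_ny},
\end{equation}
solves (\ref{KMN}) for $t\ge0$. Near any point, all factors but at most one are constants of modulus one. Up to a constant phase, what remains is $e^{ia_ny}$ times (\ref{ans}), with $\sigma=PT_n\sin\phi_n$, $d=-P\cos\phi_n$ and $\theta'=4d^2$. The expression (\ref{split}) vanishes because $\partial_yT_n=k_n(1-T_n^2)$.

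\item \emph{Vortices.} The solution (\ref{kink}) vanishes where $A+B=0$ and $B'=0$. Such points carry a winding number, and they can be prescribed as follows.
\end{enumerate}

\begin{theorem}
Let points $(X_n,y_n)$ with $y_1<\dots<y_N$, signs $\epsilon_n=\pm1$ and a velocity $a$ be given. There is a bounded solution (\ref{kink}) of finite energy whose zeros at time $t$ are exactly the points $(X_n+at,y_n)$, with winding numbers $\epsilon_n$. Its modulus is bounded away from zero outside a disc moving with these points.
\end{theorem}

\begin{proof}
Take $A=-\tanh X$. Choose $B$ so that
\[
B(y_n)=\tanh X_n,\qquad B'(y_n)=0,\qquad\epsilon_nB''(y_n)>0,
\]
so that all its other critical values are $\pm2$, and so that $|B'|=1$ for large $|y|$. To achieve this between $y_n$ and $y_{n+1}$, let $B$ run monotonically to $2\epsilon_n$, then to $2\epsilon_{n+1}$ if the two signs differ, and then to $\tanh X_{n+1}$. Outside $[y_1,y_N]$ take $B'\ne0$.

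Since $|A|<1$, the equations $A+B=0$ and $B'=0$ hold together exactly at the points $(X_n,y_n)$. There the Jacobian of $(\sigma,d)$ with respect to $(X,y)$ is $-A_XB''/2$, which has the sign $\epsilon_n$. The exponential factor in (\ref{kink}) does not affect winding numbers.

The energy is finite because $|u_x|=R\,\mathrm{sech}^2X\,\mathrm{sech}^2(A+B)$ decays exponentially. For large $|y|$ we have $|u|\ge1/(2R)$. For bounded $y$ and $X\to\pm\infty$, $|u|^2$ tends uniformly to $R^2\tanh^2(B\mp1)+B'^2/(4R^2)$. This limit is positive, because $\pm1$ are not critical values of $B$.
\end{proof}

The winding number on a large circle is $\sum_n\epsilon_n$, so it can be any integer. By comparison, the kink charge considered in \cite{M20} takes the values $0$ and $\pm1$ in the examples given there.

\section{Conclusions}

We have determined the bounded curved solutions of finite energy of the KMN equation. On each strip where they vary with $X$, they are given by formula (\ref{gen}) with three arbitrary functions. This answers the dromion question of \cite{KM}. Dromions exist, even on a wave of constant intensity, and their velocities on a stripe are exactly the gap eigenvalues of the operator (\ref{H}). No rigidly moving dromion exists on the zero background. The same freedom gives closed kinks and prescribed vortex configurations.

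Our solutions with several velocities describe solitons that move apart, and they are not continued backwards through a collision. The outcome of such collisions and the stability of the dromions remain open.

\section{References}

\begin{thebibliography}{99}
\bibitem{BLMP} M. Boiti, J. J.-P. Leon, L. Martina, F. Pempinelli, Phys. Lett. A 132 (1988) 432.
\bibitem{FS} A. S. Fokas, P. M. Santini, Physica D 44 (1990) 99.
\bibitem{KMN} A. Kundu, A. Mukherjee, T. Naskar, Proc. R. Soc. A 470 (2014) 20130576.
\bibitem{MJK} A. Mukherjee, M. S. Janaki, A. Kundu, Phys. Plasmas 22 (2015) 072302.
\bibitem{QZH} D. Qiu, Y. Zhang, J. He, Commun. Nonlinear Sci. Numer. Simulat. 30 (2016) 307.
\bibitem{Wen} X. Wen, Proc. Romanian Acad. A 18 (2017) 191.
\bibitem{Kud} N. A. Kudryashov, Optik 186 (2019) 22.
\bibitem{Singh} S. Singh, A. Mukherjee, K. Sakkaravarthi, K. Murugesan, arXiv:2001.06766.
\bibitem{Ren} M. Ren, Y. Zhou, Q. Liu, arXiv:2105.08538.
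\bibitem{KM} A. Kundu, A. Mukherjee, arXiv:1305.4023, Secs. 3.1, 4.1 and 6.
\bibitem{M20} A. Mukherjee, Optik 219 (2020) 165194; arXiv:2005.14698.
\bibitem{MK} A. Mukherjee, A. Kundu, Phys. Lett. A 383 (2019) 985.
\bibitem{M21} A. Mukherjee, arXiv:2110.13045.
\bibitem{AEK} N. N. Akhmediev, V. M. Eleonskii, N. E. Kulagin, Theor. Math. Phys. 72 (1987) 809.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Sov. Phys. JETP 37 (1973) 823.
\end{thebibliography}

\end{document}
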